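\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Ardila, Rinc\'on, and Williams showed that a positroid is assembled uniquely from connected positroids on the blocks of a non-crossing partition. We extend their theorem to separations of every order. For each $k$, a positroid on $[n]$ is built in exactly one way by cutting an $n$-gon along diagonals of weight less than $k$ and placing a $k$-prime positroid on each cell, subject to one condition on adjacent cells. The diagonals can be read from the decorated permutation, and they distinguish all tangles of order $k$ by separations of the least possible order. We deduce that the branch-width of a positroid can be computed in polynomial time. We also find the asymptotic probability that a positroid is $k$-connected for all $k\le(\frac12-\varepsilon)n$. For fixed $k$ it is $1/e^{2(k-1)}$.
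\end{abstract}

\title{Positroids and non-crossing separations of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{positroid} is the matroid of the columns of a full rank real matrix with no negative maximal minor. Postnikov \cite{Pos} used these matroids to index the cells of the totally nonnegative Grassmannian, and he encoded them by decorated permutations and by plabic graphs.

Ardila, Rinc\'on, and Williams \cite[Theorem 7.6]{ARW} proved that positroids on $[n]$ correspond bijectively to non-crossing partitions of $[n]$ with a connected positroid on each block; see also \cite{OPS,Ford}. In terms of the connectivity function $\lambda(X)=r(X)+r(X^c)-r([n])$, their theorem describes the separations with $\lambda=0$. Quail and Rombach \cite[Section 2.2]{QR} treated $\lambda=1$, by showing that the Cunningham--Edmonds decomposition \cite{CE} of a connected positroid into $2$-sums is non-crossing. Bonin \cite{Bonin} showed that certain free amalgams of positroids along larger sets are positroids. We know of no earlier decomposition theorem for positroids that goes beyond $\lambda=1$.

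Our main result, Theorem \ref{th:main}, covers every value of $\lambda$. We regard the elements of a positroid $M$ as the sides of an $n$-gon, and single out certain diagonals, called \emph{bottlenecks}, by an explicit rule. For each $k$, the bottlenecks with $\lambda<k$ cut $M$ into \emph{$k$-prime} pieces, from which $M$ is recovered by an operation generalizing direct sums and $2$-sums. Conversely, any arrangement of $k$-prime pieces in which no two neighbors \emph{fuse} is the decomposition of exactly one positroid. The decomposition separates all the $k$-th order components of $M$, in the usual sense of tangles, and no subset of $[n]$ separates two of them with a smaller value of $\lambda$. The cases $k=1$ and $k=2$ give back the two decompositions above.

Canonical trees of separations distinguishing the tangles exist in every matroid, by a theorem of Diestel, Hundertmark, and Lemanczyk \cite{DHL}. Elbracht, Kneip, and Teegen \cite[Theorem 6.4]{EKT} proved an analogue in which only cyclic intervals are allowed as separations. Two things are new here. In a positroid, cyclic intervals are optimal among \emph{all} separations. Moreover, our tree can be recognized by looking at two adjacent cells at a time, and this is what makes a converse possible.

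We give three applications. Theorem \ref{th:kconn} characterizes $k$-connected positroids by their permutations, extending the description of connected positroids by stabilized-interval-free permutations in \cite{ARW}. Corollary \ref{cor:bw} computes the branch-width of a positroid in polynomial time; this problem is NP-hard for graphic matroids \cite{ST,HM}. Finally, \cite[Theorem 10.7]{ARW} says that a random positroid is connected with probability tending to $1/e^2$. Theorem \ref{th:count} gives the corresponding asymptotic formula for $k$-connectivity, uniformly for $k\le(\frac12-\varepsilon)n$.

Sections \ref{sec:matroids} and \ref{sec:polygons} contain background on connectivity and on positroids. In Section \ref{sec:intervals} we use the positroid polytope to reduce arbitrary separations to cyclic intervals. We study bottlenecks in Section \ref{sec:bottlenecks}, and we glue positroids along diagonals in Section \ref{sec:sums}. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:bw} concerns branch-width, and Section \ref{sec:enumeration} contains the enumeration.

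\section{Connectivity in matroids}\label{sec:matroids}

We follow \cite{Oxley} for matroid terminology. Let $M$ be a matroid of rank $d$ on $E$, with rank function $r$. Write $X^c=E-X$ and
\[
\lambda(X)=r(X)+r(X^c)-d.
\]
This function is nonnegative and submodular, and $\lambda(X)=\lambda(X^c)$. In particular $\lambda(X\cup Y)\le\lambda(X)+\lambda(Y)$. We have $\lambda(X)\le|X|$, with equality exactly when $X$ is independent and $X^c$ is spanning.

\begin{definition}
The matroid $M$ is \emph{$k$-connected} if $\lambda(X)\ge\min(|X|,|X^c|,k-1)$ for all $X\subseteq E$.
\end{definition}

The higher order analogues of connected components are the tangles of Robertson and Seymour \cite{RS}. A tangle chooses a small side for each separation of low order.

\begin{definition}
Let $k\ge1$. A \emph{tangle of order $k$} is a family $\T$ of sets $X\subseteq E$ with $\lambda(X)<k$ such that
\begin{itemize}
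\item if $\lambda(X)<k$ then $X\in\T$ or $X^c\in\T$;
\item no three members of $\T$, distinct or not, cover $E$;
\item no member of $\T$ is the complement of a single element.
\end{itemize}
\end{definition}

It follows that a set $X$ with $\lambda(X)<k$ belongs to $\T$ whenever it is contained in the union of two members of $\T$. By induction,
\begin{equation}\label{eq:union}
X_1,\dots,X_t\in\T\ \text{ and }\ \textstyle\sum_i\lambda(X_i)<k\quad\Longrightarrow\quad X_1\cup\dots\cup X_t\in\T.
\end{equation}
The tangles of order $1$ correspond to the connected components with at least two elements.

Consider a tree with leaf set $E$ whose other vertices have degree $3$. Its width is the largest value of $\lambda(X)$, where $X$ is the set of leaves on one side of an edge. The \emph{branch-width} of $M$ is the least width of such a tree. (Many authors add $1$.)

\begin{theorem}[\cite{RS}; see also \cite{Grohe}]\label{th:duality}
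A matroid has a tangle of order $k$ if and only if its branch-width is at least $k$.
\end{theorem}

\section{Positroids and polygons}\label{sec:polygons}

From now on $M$ is a positroid of rank $d$ on $[n]$, with $n\ge3$. Positroids are in bijection with \emph{decorated permutations}, that is, permutations whose fixed points are marked as loops or coloops \cite{Pos}. We write $\sigma$ for the decorated permutation of $M$, with the conventions of \cite[Section 4]{ARW}. Thus the lexicographically first basis for the order $a+1<a+2<\dots<a$ consists of the coloops and the elements $j$ that precede $\sigma(j)$. We call $j\to\sigma(j)$ an \emph{arrow}, with \emph{tail} $j$ and \emph{head} $\sigma(j)$.

Let $P$ be a convex polygon with vertices $\ZZ/n\ZZ$ in clockwise order. We identify the element $i$ with the side from $i-1$ to $i$. For distinct vertices $a,b$, the \emph{arc} $(a,b]$ is the cyclic interval $\{a+1,\dots,b\}$. The vertices $a+1,\dots,b-1$ are \emph{inside} this arc. We put
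\[
\delta(a,b)=\delta(b,a)=\lambda\bigl((a,b]\bigr),\qquad \delta(a,a)=0.
\]
We call this number the \emph{distance} between $a$ and $b$, and also the \emph{length} of the segment $ab$ and of its two arcs. Two diagonals \emph{cross} if they are distinct and meet in the interior of $P$.

\begin{lemma}\label{lem:arrows}
For an arc $I$, the length $\lambda(I)$ is the number of arrows leaving $I$, and also the number of arrows entering $I$.
\end{lemma}

\begin{proof}
Let $I=(a,b]$. Let $B$ and $B'$ be the first bases for the orders starting at $a+1$ and at $b+1$. Then $r(I)=|B\cap I|$ and $d-r(I^c)=|B'\cap I|$. An element $j\in I$ with $\sigma(j)\in I$ lies in both bases or in neither. An element $j\in I$ with $\sigma(j)\notin I$ lies in $B$ only. This proves the first claim, and the second follows because $\sigma$ is a bijection.
\end{proof}

If $a,b,c,c'$ are in clockwise order, with coincidences allowed, then submodularity gives \emph{Kalmanson's inequalities} \cite{Kal}:
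\begin{equation}\label{eq:K}
\delta(a,c)+\delta(b,c')\ \ge\ \max\bigl\{\delta(a,b)+\delta(c,c'),\ \delta(b,c)+\delta(c',a)\bigr\}.
\end{equation}

We also need the convex hull $\Gamma_M$ of the indicator vectors of the bases. Write $x(I)=\sum_{i\in I}x_i$.

\begin{proposition}[{\cite[Propositions 5.5 and 5.6]{ARW}}]\label{prop:polytope}
A matroid $M$ of rank $d$ on $[n]$ is a positroid if and only if
\[
\Gamma_M=\{x\in\RR^n \mid x([n])=d,\ \ x(I)\le r(I)\text{ for all arcs }I\}.
\]
\end{proposition}

\section{Separations and cyclic intervals}\label{sec:intervals}

Let $\emptyset\ne X\subsetneq[n]$, and write $X$ as the union of its maximal arcs $(a_i,b_i]$. Let $L$ be the set of the $a_i$, let $R$ be the set of the $b_i$, and put $\partial X=L\sqcup R$. The set $\partial X$ determines the pair $\{X,X^c\}$. Fix a basis $B_0$ and define
\[
\rho(a,b)=r\bigl((a,b]\bigr)-\bigl|B_0\cap(a,b]\bigr|\ge0,
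\]
so that $\rho(a,b)+\rho(b,a)=\delta(a,b)$. The first statement below is a form of the rank formula of McAlmon and Oh \cite{MO}.

\begin{proposition}\label{prop:match}
There are bijections $\varphi:L\to R$ and $\psi:R\to L$ such that
\[
r(X)-|B_0\cap X|=\sum_{a\in L}\rho(a,\varphi(a)),\qquad
r(X^c)-|B_0\cap X^c|=\sum_{b\in R}\rho(b,\psi(b)).
\]
The cycles $W$ of the permutation $\varphi\cup\psi$ partition $\partial X$ into sets of even size, and
\begin{equation}\label{eq:diam}
\sum_W\ \max_{a,b\in W}\delta(a,b)\ \le\ \lambda(X).
\end{equation}
\end{proposition}

\begin{proof}
Let $x^0$ be the indicator vector of $B_0$. Every $x$ with $x([n])=d$ has the form $x_i=x^0_i+y_i-y_{i-1}$ with $y\in\RR^{\ZZ/n\ZZ}$. By Proposition \ref{prop:polytope}, $x\in\Gamma_M$ if and only if $y_b-y_a\le\rho(a,b)$ for all $a\neq b$. Each of these bounds is attained, so $\rho$ satisfies the triangle inequality.

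Now $r(X)-|B_0\cap X|$ is the maximum of $\sum_{b\in R}y_b-\sum_{a\in L}y_a$ under these constraints. The dual linear program asks for a cheapest flow in the complete directed graph with costs $\rho$, where each vertex of $L$ emits one unit and each vertex of $R$ absorbs one unit. It has an integral optimum. Decompose this into paths, discarding cycles, and replace each path by a single edge. This gives $\varphi$, and the same argument for $X^c$ gives $\psi$.

Adding the two formulas shows that the cycles of $\varphi\cup\psi$ have total cost $\lambda(X)$. A cycle through $a$ and $b$ costs at least $\rho(a,b)+\rho(b,a)=\delta(a,b)$.
\end{proof}

\begin{theorem}\label{th:kconn}
The positroid $M$ is $k$-connected if and only if, for every arc $I$, at least $\min(|I|,|I^c|,k-1)$ arrows leave $I$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{lem:arrows}. Assume that it holds, and suppose that $\lambda(X)<\min(|X|,|X^c|,k-1)$. Let $I=(a,\varphi(a)]$ with $a\in L$. By \eqref{eq:diam} we have $\lambda(I)<k-1$, so $\lambda(I)=\min(|I|,|I^c|)$. Hence $I$ is independent or spanning, that is, $r(I)=\min(|I|,d)$.

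Let $B$ be any $d$-subset of $[n]$, and let $y$ correspond to its indicator vector. Then $|B\cap I|\le r(I)$ for these arcs, so $y_{\varphi(a)}-y_a\le\rho(a,\varphi(a))$. Summing over $a\in L$ gives $|B\cap X|\le r(X)$. Therefore $r(X)=\min(|X|,d)$. Similarly $r(X^c)=\min(|X^c|,d)$, and so
\[
\lambda(X)=\min(|X|,|X^c|,d,n-d).
\]
An arc $J$ with $\lfloor n/2\rfloor$ elements satisfies $\min(d,n-d)\ge\lambda(J)\ge\min(\lfloor n/2\rfloor,k-1)$. This contradicts the choice of $X$.
\end{proof}

\begin{definition}
Fix $k$, and call an arc \emph{short} if its length is less than $k$. A family $\cS$ of short arcs is \emph{closed} if it contains
\begin{itemize}
\item every short arc with one element,
\item every short arc contained in a member of $\cS$, and
\item every short arc which is the disjoint union of two members of $\cS$.
\end{itemize}
It is \emph{complete} if it contains $I$ or $I^c$ for every short arc $I$.
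\end{definition}

The arcs belonging to a tangle of order $k$ form a complete closed family.

\begin{lemma}\label{lem:cover}
Let $\cS$ be complete and closed, and let $\lambda(X)<k$. Then $X$ or $X^c$ is covered by arcs of $\cS$ of total length at most $\lambda(X)$.
\end{lemma}

\begin{proof}
We may assume $X\ne\emptyset,[n]$. Each cycle $W$ of Proposition \ref{prop:match} cuts $[n]$ into consecutive arcs $A_1,\dots,A_t$. By \eqref{eq:diam}, every arc with both ends in $W$ is short. We claim that some $A_i^c$ lies in $\cS$. If not, every $A_i$ lies in $\cS$. Adding them one at a time gives $A_t^c=A_1\cup\dots\cup A_{t-1}\in\cS$, a contradiction. Let $J_W=A_i^c\in\cS$. Then $\sum_W\lambda(J_W)\le\lambda(X)$ by \eqref{eq:diam}.

As $t$ is even, the union $X_W$ of the $A_j$ with $j\not\equiv i \pmod 2$ satisfies $\partial X_W=W$ and $X_W\subseteq J_W$. The symmetric difference of all the $X_W$ has boundary $\partial X$, so it is $X$ or $X^c$. It is covered by the $J_W$.
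\end{proof}

\section{Bottlenecks}\label{sec:bottlenecks}

\begin{definition}\label{def:bottleneck}
A \emph{shortcut} for the arc $(a,c]$ is a vertex $b$ inside it such that
\[
\delta(a,b)<\delta(a,c)\qquad\text{and}\qquad\delta(b,c)\le\delta(a,c).
\]
An arc with no shortcut is \emph{taut}. A diagonal is \emph{stable} if both of its arcs are taut. A \emph{bottleneck} is a stable diagonal which crosses no other stable diagonal. For $1\le k\le\infty$, let $D_k(M)$ be the set of bottlenecks of length less than $k$.
\end{definition}

Up to the treatment of ties, the stable diagonals are the diagonals of Toussaint's relative neighborhood graph \cite{Tou} for $\delta$. The idea of keeping only uncrossed separations comes from \cite{CE}; see \cite{CK,KP} for its recent use in graphs. The diagonals in $D_k(M)$ do not cross, and they are equivariant under cyclic shifts of the ground set.

\begin{example}
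Let $M$ have rank $4$ on $[10]$, with all $4$-sets as bases except those contained in $\{1,\dots,5\}$ or in $\{6,\dots,10\}$. This is a $3$-connected positroid, so it is neither a direct sum nor a $2$-sum. The diagonals of length $2$ are the one joining $0$ to $5$ and those cutting off two elements. The latter have shortcuts. The former is stable because $\delta(1,5)=\delta(6,0)=3$, and it is the only member of $D_3(M)$.
\end{example}

Let $Q$ be a polygon whose corners are vertices of $P$. We define \emph{taut in $Q$}, \emph{stable in $Q$}, and \emph{bottleneck of $Q$} as in Definition \ref{def:bottleneck}, using only the corners and the diagonals of $Q$. If $p,q$ are clockwise consecutive corners, we call $(p,q]$ an \emph{outer arc} of $Q$.

\begin{lemma}\label{lem:local}
Let $a,c$ be corners of $Q$, and suppose that the outer arcs of $Q$ contained in $(a,c]$ are taut. Then $(a,c]$ is taut if and only if it is taut in $Q$.
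\end{lemma}

\begin{proof}
Let $z$ be a shortcut for $(a,c]$ lying inside an outer arc $(p,q]$. We must find a shortcut which is a corner. For $x\in\{a,c\}$, \eqref{eq:K} gives
\[
\delta(p,q)+\delta(z,x)\ge\max\{\delta(p,z)+\delta(q,x),\ \delta(z,q)+\delta(p,x)\}.
\]
Since $z$ is not a shortcut for $(p,q]$, there are two cases. If $\delta(p,z)\ge\delta(p,q)$, then $\delta(q,x)\le\delta(z,x)$ for both $x$. Hence $\delta(a,q)<\delta(a,c)$, so $q\ne c$, and $q$ is a shortcut. If $\delta(z,q)>\delta(p,q)$, then $\delta(p,x)<\delta(z,x)$ for both $x$. Hence $\delta(p,c)<\delta(a,c)$, so $p\ne a$, and $p$ is a shortcut.
\end{proof}

Stable diagonals can cross only in a very rigid way. Borrowing a term from \cite{OSW}, we call a set of at least four vertices a \emph{flower} if all its pairwise distances are equal. Its \emph{petals} are its outer arcs.

\begin{lemma}\label{lem:cross}
The four ends of two crossing stable diagonals form a flower.
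\end{lemma}

\begin{proof}
Let the ends be $v_1,v_2,v_3,v_4$ in clockwise order, with indices modulo $4$. Put $s_i=\delta(v_i,v_{i+1})$, $p=\delta(v_1,v_3)$ and $q=\delta(v_2,v_4)$. Stability gives the four alternatives
\[
s_1\ge p\text{ or }s_2>p,\quad s_2\ge q\text{ or }s_3>q,\quad s_3\ge p\text{ or }s_4>p,\quad s_4\ge q\text{ or }s_1>q.
\]
By \eqref{eq:K}, both $s_1+s_3$ and $s_2+s_4$ are at most $p+q$. If $s_2>p$, we obtain in turn
\[
s_4<q,\quad s_1>q,\quad s_3<p,\quad s_4>p,\quad s_2<q,\quad s_3>q,
\]
and then $q<s_3<p<s_4<q$, which is absurd. So $s_2\le p$, and by rotational symmetry $s_2,s_4\le p$ and $s_1,s_3\le q$. The alternatives now give $s_1,s_3\ge p$ and $s_2,s_4\ge q$. Hence all six numbers are equal.
\end{proof}

\begin{lemma}\label{lem:flower}
Let $F$ be a flower with common distance $m$.
\begin{enumerate}
\item A vertex $v$ inside a petal $(a,b]$ has the same distance $h(v)$ from all vertices of $F-\{a,b\}$, and $\delta(a,v),\delta(v,b)\le h(v)$.
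\item A diagonal $uu'$ of $F$ is stable if and only if $h(v)\ge m$ for all $v\notin F$, and $\delta(a,v)\ge m$ whenever $h(v)=m$ and $v$ is inside a petal $(a,b]$ with $a\in\{u,u'\}$.
\end{enumerate}
In particular, a diagonal of $F$ is stable if each of its ends lies on some stable diagonal of $F$.
\end{lemma}

\begin{proof}
(1) Let $a,v,b,u,u'$ be in clockwise order, with $u,u'\in F$. Applying \eqref{eq:K} to $v,u,u',a$ and to $v,b,u,u'$ gives $\delta(v,u')\ge\delta(v,u)$ and $\delta(v,u)\ge\delta(v,u')$. Applying it to $a,v,b,u$ gives the last claim.

(2) No vertex of $F$ is a shortcut for $(u,u']$. Let $v$ be inside a petal $(a,b]\subseteq(u,u']$. If $a\ne u$, then $\delta(u,v)=h(v)\ge\delta(v,u')$, so $v$ is a shortcut exactly when $h(v)<m$. If $a=u$, then $\delta(u,v)\le h(v)=\delta(v,u')$. In this case $v$ is a shortcut exactly when $h(v)<m$, or $h(v)=m$ and $\delta(u,v)<m$. The arc $(u',u]$ is treated in the same way.
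\end{proof}

\begin{lemma}\label{lem:three}
If two stable diagonals $f$ and $g$ both cross a stable diagonal $xy$, then the ends of the three diagonals form a flower.
\end{lemma}

\begin{proof}
Let $m=\delta(x,y)$. By Lemma \ref{lem:cross}, it suffices to show $\delta(u,v)=m$ when $u$ is an end of $f$ only and $v$ is an end of $g$ only. If $u$ and $v$ are inside the same arc of $xy$, we may assume by symmetry that $u$ comes first. Consider the flower formed by $x$, $y$ and the ends of $f$. One of $x,y$ is not an end of the petal containing $v$, so $h(v)=m$. If $u$ is not an end of this petal either, we are done. Otherwise the petal begins at $u$. Then $\delta(u,v)\le m$ by Lemma \ref{lem:flower}(1), and $\delta(u,v)\ge m$ by Lemma \ref{lem:flower}(2) applied to $f$.
\end{proof}

The next lemma is our source of bottlenecks.

\begin{lemma}\label{lem:exist}
Let $\cS$ and $\cS'$ be closed families, for the same $k$. Call a short arc $I$ \emph{free} if $I\notin\cS$ and $I^c\notin\cS'$. If there is a free arc, then some free arc of minimum length is an arc of a bottleneck.
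\end{lemma}

\begin{proof}
Let $\mu$ be the minimum length of a free arc. We will use two consequences of closedness. A short arc containing a free arc is not in $\cS$. A short arc contained in a free arc has its complement outside $\cS'$.

Choose a free arc $(a,c_0]$ of length $\mu$ which is minimal under inclusion. Then
\begin{equation}\label{eq:min}
\max\{\delta(a,b),\delta(b,c_0)\}>\mu\quad\text{for all $b$ inside $(a,c_0]$}.
\end{equation}
Indeed, otherwise one of the short arcs $(a,b]$ and $(b,c_0]$ would lie outside $\cS$, and would be free.

Suppose that $(a,c_j]$ is free of length $\mu$, and that $(c_j,a]$ has a shortcut $c_{j+1}$. Then $\delta(c_j,c_{j+1})<\mu$ and $\delta(c_{j+1},a)\le\mu$. One of $(c_j,c_{j+1}]$ and $(c_{j+1},a]$ lies outside $\cS'$, and its complement is free. By the choice of $\mu$ it is the second one, and $(a,c_{j+1}]$ is free of length $\mu$. The arcs grow, so this process stops at a free arc $(a,c]$ of length $\mu$ with $(c,a]$ taut. The segment $ac$ is a diagonal, since closed families contain the short arcs with one element.

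Let $b$ be inside $(a,c]$. If $b$ is inside $(a,c_0]$, then \eqref{eq:K} for $a,b,c_0,c$ gives $\delta(b,c_0)\le\delta(b,c)$. By \eqref{eq:min},
\begin{equation}\label{eq:min2}
\max\{\delta(a,b),\delta(b,c)\}>\mu.
\end{equation}
Otherwise $(a,b]$ lies between two free arcs. It is then free if it is short, so $\delta(a,b)\ge\mu$. In neither case is $b$ a shortcut, so $ac$ is stable.

Finally, suppose that a stable diagonal $bb'$ crosses $ac$, with $b$ inside $(a,c]$. By Lemma \ref{lem:cross}, the distances among $a,b,c,b'$ all equal $\mu$. So \eqref{eq:min2} fails, and for some $j$ the vertex $b$ equals $c_j$ or is inside $(c_j,c_{j+1}]$. Applying \eqref{eq:K} to $a,c_j,b,c_{j+1}$ and to $a,b,c_{j+1},b'$ gives
\[
\delta(b,c_{j+1})\le\delta(c_j,c_{j+1})<\mu,\qquad \delta(c_{j+1},b')\le\mu.
\]
Thus $c_{j+1}$ is a shortcut for $(b,b']$, a contradiction.
\end{proof}

\section{Sums of positroids}\label{sec:sums}

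A \emph{dissection} $D$ is a set of pairwise non-crossing diagonals of $P$. It cuts $P$ into \emph{cells}, whose adjacency graph is a tree. Give each $s\in D$ an integer \emph{weight} $m_s\ge0$, and choose a set $Z_s$ of $m_s$ points in the interior of $s$, called \emph{markers}. Place each element of $[n]$ at the midpoint of its side. For a cell $C$, let $E_C$ be the set of elements and markers on its boundary, in clockwise order.

\begin{definition}
A \emph{piece} on $C$ is a positroid $N_C$ on $E_C$ such that, for every $s\in D$ bounding $C$,
\begin{enumerate}
\item[(P1)] no arrow of $N_C$ has both its tail and its head in $Z_s$, and
\item[(P2)] the arrows of $N_C$ with heads in $Z_s$, drawn as segments, are pairwise disjoint.
\end{enumerate}
Given a piece on each cell, choose a basis $B_C$ of each $N_C$ so that every marker lies in exactly one of the chosen bases. The sets $[n]\cap\bigcup_CB_C$ obtained in this way are the bases of the \emph{sum} of the pieces.
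\end{definition}

Weight $0$ gives a direct sum and weight $1$ gives a $2$-sum. In general this is an instance of the amalgamation of plabic graphs \cite{ABC}. The purpose of (P2) is to make the summands unique.

\begin{proposition}\label{prop:sum}
Fix a dissection $D$. Taking the sum is a bijection from the choices of weights and pieces to the positroids on $[n]$. In the sum, each $s\in D$ has length $m_s$. The distances between the corners of one cell, or of two adjacent cells, depend only on the pieces on those cells.
\end{proposition}

\begin{proof}
\emph{Concatenation.} Start at $i\in[n]$ and follow its arrow. On reaching a marker, continue along the arrow that leaves this marker in the next cell. By (P1), this \emph{route} never turns back in the tree of cells, so it ends at an element $\sigma(i)$. Tracing backwards shows that $\sigma$ is a permutation and that every arrow of every piece lies on exactly one route. The fixed points of $\sigma$ are those of the pieces, and they keep their decorations. Let $M$ be the positroid of $\sigma$.

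Exactly $m_s$ routes cross $s$ in each direction, so $s$ has length $m_s$ by Lemma \ref{lem:arrows}. Let $Q$ be a cell or the union of two adjacent cells, and let $a,b$ be corners of $Q$. A route has its ends separated by $ab$ if and only if it enters and leaves $Q$ through sides separated by $ab$. So $\delta(a,b)$ is determined by the pieces in $Q$.

\emph{Bijectivity.} Consider the routes that cross $s$ in a given direction. Say that they are \emph{sorted} if the segments from their starting points to their markers on $s$ are pairwise disjoint. Suppose that they cross $s$ from the cell $C$, and that the routes entering $C$ through each other diagonal are sorted. Then the points where our routes enter $C$ occur in the same order as their starting points. So they are sorted at $s$ if and only if (P2) holds for $C$ and $s$. By induction along the tree, (P2) holds everywhere if and only if the routes are sorted everywhere.

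Now let $\sigma$ be any decorated permutation. The weights must be the lengths of the diagonals. By Lemma \ref{lem:arrows}, there is a unique sorted way to send the arrows crossing $s$ in each direction through distinct markers of $s$. Cutting the arrows at the markers produces the unique pieces whose concatenation is $\sigma$.

\emph{Bases.} It remains to show that $M$ is the sum. We use two results of Postnikov. A reduced plabic graph has a decorated trip permutation, and the bases of the corresponding positroid are the source sets of the perfect orientations of the graph; see \cite[Sections 4 and 6]{ARW}. A plabic graph without isolated components, whose only leaves are lollipops at the boundary, is reduced if and only if four conditions hold \cite[Theorem 13.2]{Pos}: no trip is a closed cycle; no trip crosses itself; no two trips pass through two crossings in the same order; and every fixed point is a lollipop.

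Draw such a reduced graph for $N_C$ in each cell, and join the two edges at each marker, obtaining a graph $G$. A perfect orientation of $G$ is a choice of perfect orientations of the pieces in which each marker is a source on exactly one side. Hence the source sets of $G$ are the bases of the sum. The trips of $G$ follow the routes, so it suffices to prove that $G$ is reduced. Each trip visits a cell at most once, so only the condition on pairs of trips needs an argument.

The cells visited by two given trips form a path in the tree. If there is only one such cell, the condition holds because its graph is reduced. If the trips traverse the path in opposite directions, then they meet their crossings in opposite orders, both within each cell and from one cell to the next.

Suppose that they traverse it in the same direction. Then they use different markers. We claim that they can cross only in the last common cell, which will finish the proof. In any earlier common cell, their portions $\alpha$ and $\beta$ end on the same diagonal. By (P2), the start of $\alpha$, the start of $\beta$, the end of $\beta$, and the end of $\alpha$ occur in this order around the cell, in one direction or the other. If $\alpha$ and $\beta$ cross, let $x$ be their first crossing along $\beta$. It is also the last one along $\alpha$. The part of $\beta$ before $x$ and the part of $\alpha$ after $x$ form a curve separating the start of $\alpha$ from the end of $\beta$. But the remaining parts of $\alpha$ and $\beta$ leave $x$ on the same side of this curve and never meet it again. This is a contradiction.
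\end{proof}

\section{Positroids, prime pieces, and dissections}\label{sec:main}

By Proposition \ref{prop:sum}, the following notions depend only on the pieces involved.

\begin{definition}
A piece on the cell $C$ is \emph{$k$-prime} if $C$ has no bottleneck of length less than $k$, and, for each $s\in D$ bounding $C$, the arc of $s$ on the side of $C$ is taut in $C$. The pieces on two adjacent cells $C$ and $C'$ \emph{fuse} if their common diagonal is crossed by a diagonal which is stable in $C\cup C'$.
\end{definition}

\begin{theorem}\label{th:main}
Let $1\le k\le\infty$.
\begin{enumerate}
\item Every positroid $M$ on $[n]$ is, in exactly one way, a sum of $k$-prime pieces over a dissection with weights less than $k$, such that no two adjacent pieces fuse.
\item Conversely, every such sum is a positroid $M$, and its dissection is $D_k(M)$.
\item Let $k$ be finite, and let $\T\neq\T'$ be tangles of order $k$ in $M$. For every set $X\in\T$ with $X^c\in\T'$, some diagonal of $D_k(M)$ of length at most $\lambda(X)$ has one arc in $\T$ and the other in $\T'$.
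\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). The sum is a positroid by Proposition \ref{prop:sum}. Let $D$ be its dissection. We first show by induction on size that every arc $I$ of a diagonal $s\in D$ is taut. Let $C$ be the cell adjacent to $s$ on the side of $I$. The outer arcs of $C$ contained in $I$ are single elements or smaller arcs of diagonals in $D$, so they are taut. Since $I$ is taut in $C$, it is taut by Lemma \ref{lem:local}. Thus every diagonal in $D$ is stable. By Lemma \ref{lem:local} again, stability in a cell or in a union of two adjacent cells is the same as stability in $P$.

Suppose that a stable diagonal $xy$ crosses some diagonal of $D$. Let $f$ be the first one it crosses, starting from $x$, and let $C,C'$ be the cells adjacent to $f$. If $xy$ crosses no other diagonal of $D$, then the pieces on $C$ and $C'$ fuse. Otherwise let $g$ be the second one, and let $z$ be an end of $g$ which is not an end of $f$. Then $xz$ is a diagonal of $C\cup C'$ crossing $f$. By Lemma \ref{lem:three}, the ends of $xy$, $f$ and $g$ form a flower. The segments $xy$, $g$ and $xz$ are diagonals of this flower, and the first two are stable. By Lemma \ref{lem:flower}, $xz$ is stable, so again the pieces fuse. This contradiction shows that $D\subseteq D_k(M)$.

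Any other member of $D_k(M)$ would cross no diagonal of $D$. It would therefore be a diagonal of a cell, and a bottleneck of that cell, contrary to primeness. Hence $D=D_k(M)$.

Uniqueness in (1) follows from (2) and Proposition \ref{prop:sum}. For existence, write $M$ as a sum over $D=D_k(M)$. All arcs of diagonals in $D$ are taut, so they are taut in the adjacent cells. As before, stability in one or two cells is stability in $P$. No stable diagonal crosses a member of $D$, so no two pieces fuse. For the same reason, a stable diagonal which crosses a diagonal of a cell $C$ is itself a diagonal of $C$. So a bottleneck of $C$ is a bottleneck of $P$ not belonging to $D$, and its length is at least $k$. Thus the pieces are $k$-prime.

To prove (3), apply Lemma \ref{lem:cover} to the arcs of $\T$. By \eqref{eq:union}, the side which is covered belongs to $\T$, so it is $X$. If all the covering arcs were in $\T'$, then \eqref{eq:union} would give $X\in\T'$. Hence there is an arc $J\in\T$ with $J^c\in\T'$ and $\lambda(J)\le\lambda(X)$. Let $\cS$ and $\cS'$ be the families of arcs in $\T$ and $\T'$. Then $J^c$ is free, and Lemma \ref{lem:exist} provides the required bottleneck.
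\end{proof}

\begin{remark}
For $k=1$ there are no markers, and the sum is a direct sum. Part (3) says that any two components with more than one element are separated by a diagonal, so the components form a non-crossing partition. Apart from loops and coloops, each piece consists of at most one component. This is the decomposition of \cite[Theorem 7.6]{ARW}.

Now let $k=2$ and let $M$ be connected. Every diagonal of length $1$ is stable, and the sums are $2$-sums. A piece with no diagonal of length $1$ is $3$-connected by Theorem \ref{th:kconn}. In any other $2$-prime piece, Lemmas \ref{lem:cross} and \ref{lem:flower} show that a maximal flower of distance $1$ contains all the corners, so the piece is a circuit or a cocircuit. Two pieces fuse when both are circuits or both are cocircuits. This is the decomposition of \cite{CE,QR}.
\end{remark}

\section{Tangles and branch-width}\label{sec:bw}

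Distinct tangles of order $k$ lie in distinct cells of $D_k(M)$. We now determine which cells contain one. For a cell $C$, let $\cS_C$ be the smallest closed family containing, for each diagonal of $D_k(M)$, the arc on the side away from $C$. Call $C$ \emph{deep} if $[n]$ cannot be covered by three subfamilies of $\cS_C$, each of total length less than $k$.

\begin{theorem}\label{th:tangles}
The tangles of order $k$ in $M$ are in bijection with the deep cells of $D_k(M)$. The tangle of $C$ consists of the sets $X$ with $\lambda(X)<k$ that are covered by arcs of $\cS_C$ of total length less than $k$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:exist} with $\cS=\cS'=\cS_C$. No arc of a bottleneck is free, so no arc is free. That is, $\cS_C$ is complete.

Let $\T_C$ be the family described in the statement, and suppose that $C$ is deep. The first tangle axiom holds for $\T_C$ by Lemma \ref{lem:cover}, and the second is the definition of depth. If $\{i\}^c\in\T_C$, then the arc $\{i\}$ is short, so $\{i\}\in\T_C$ as well, contradicting the second axiom. Hence $\T_C$ is a tangle. Different deep cells give different tangles, since they choose opposite arcs of any diagonal between them.

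Conversely, let $\T$ be a tangle of order $k$. Direct each edge of the tree of cells away from the side that belongs to $\T$, and let $C$ be a sink. Every arc of a diagonal of $D_k(M)$ on the side away from $C$ is contained in an outer arc of $C$, so it lies in $\T$. Thus $\cS_C\subseteq\T$. By \eqref{eq:union}, $C$ is deep and $\T_C\subseteq\T$. Since both are tangles of order $k$, they are equal.
\end{proof}

\begin{corollary}\label{cor:bw}
The branch-width of a positroid can be computed from its decorated permutation in time polynomial in $n$.
\end{corollary}

\begin{proof}
By Theorems \ref{th:duality} and \ref{th:tangles}, it suffices to find the deep cells for each $k\le n$. There are fewer than $n^2$ arcs, so Lemma \ref{lem:arrows} and the definitions give $\delta$, $D_k(M)$, and each $\cS_C$ in polynomial time. A minimal cover of $[n]$ by arcs can be listed so that each arc extends the covered interval clockwise. To test depth, try every first arc and proceed by dynamic programming. A state consists of the end of the covered interval and the three total lengths, so there are at most $nk^3$ states.
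\end{proof}

A triangulation of $P$ gives a tree with leaf set $[n]$, and Theorem \ref{th:main} might suggest that some triangulation attains the branch-width. This is false.

\begin{example}
Let $M$ be the simple rank $3$ positroid on $[10]$ whose only lines with more than two points are $\{1,2,3,4\}$ and $\{6,7,8,9\}$. These two lines and $\{5,10\}$ partition $[10]$ into three sets of rank $2$, so the branch-width is at most $2$. Every triangulation has a triangle whose three outer arcs have at most five elements each. Their complements span, so their lengths equal their ranks. An arc of rank at most $2$ has at most four elements, and at most two if it contains $5$ or $10$. Three such arcs cannot cover $[10]$. Hence every triangulation has a diagonal of length $3$.
\end{example}

\section{Enumeration of $k$-connected positroids}\label{sec:enumeration}

Let $p(n)$ be the number of positroids on $[n]$, and let $p_k(n)$ be the number of $k$-connected ones. Recall that $p(n)\sim e\,n!$ \cite[Theorem 10.4]{ARW}. We use two results on permanents. Let $J_n$ be the $n\times n$ matrix with all entries $1/n$.

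\begin{theorem}[McCullagh \cite{McC}; see also {\cite[Section 3]{DW}}]\label{th:mcc}
Fix $K>0$ and $\theta<1$. Suppose that $J_n+B$ is doubly stochastic, that the entries of $B$ are at most $K/n$ in absolute value, and that $B$ has operator norm at most $\theta$. Then, as $n\to\infty$,
\[
\per(J_n+B)=(1+o(1))\,\frac{n!}{n^n}\,\det(I-B^{\mathsf T}B)^{-1/2}.
\]
\end{theorem}

The determinant factor lies between $1$ and a constant depending on $K$ and $\theta$, because $\operatorname{tr}B^{\mathsf T}B\le K^2$.

\begin{theorem}[Bregman \cite{Bre}]\label{th:bregman}
Let $f(a)=(a!)^{1/a}$, with $f(0)=0$. A square $0/1$ matrix with row sums $r_i$ has permanent at most $\prod_if(r_i)$.
\end{theorem}

The function $f$ is increasing, and it satisfies $a/e\le f(a)\le a$ and $f(a)=a/e+O(\log(a+2))$. Write $\sinc x=\sin(\pi x)/(\pi x)$.

\begin{theorem}\label{th:count}
Fix $\varepsilon>0$ and put $\beta=1-(2k-3)/n$. As $n\to\infty$, uniformly for $2\le k\le(\frac12-\varepsilon)n$,
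\[
\frac{p_k(n)}{p(n)}\ \sim\ \frac{\beta^n}{e}\,\prod_{j\ge1}\frac1{1-\sinc^2(j\beta)}.
\]
In particular, $p_k(n)/p(n)\sim e^{-2(k-1)}$ whenever $2\le k=o(\sqrt n)$.
\end{theorem}

\begin{proof}
Constants may depend on $\varepsilon$. Put $m=k-1$ and $t=\beta n=n-2m+1\ge2\varepsilon n$. Let $A$ be the $0/1$ matrix with $A_{ij}=1$ when $i$ and $j$ are at least $m$ steps apart on the circle. Its row and column sums are $t$. Let $\Omega$ be the set of permutations counted by $\per A$.

For an arc $I$ with $m<|I|\le n/2$, put $\ell=|I|-m+1$, so that $2\le\ell\le(t+1)/2$. Call $I$ \emph{bad} for $\sigma$ if at least $\ell$ arrows have both ends in $I$. By Theorem \ref{th:kconn}, $p_k(n)$ is the number of $\sigma\in\Omega$ with no bad arc.

\emph{The size of $\Omega$.} The matrix $B=A/t-J_n$ is a symmetric circulant. Its eigenvalues are $0$ and numbers of absolute value
\[
\theta_j=\theta_{n-j}=\frac{|\sin(\pi j\beta)|}{t\sin(\pi j/n)},\qquad 1\le j\le n-1.
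\]
We have $\theta_j\le1/(2j\beta)$ for $j\le n/2$. For fixed $j$, the difference $\theta_j-|\sinc(j\beta)|$ tends to $0$ uniformly. So the $\theta_j$ are bounded away from $1$, and Theorem \ref{th:mcc} and dominated convergence give
\begin{equation}\label{eq:omega}
|\Omega|\sim n!\,\beta^n\prod_{j\ge1}\bigl(1-\sinc^2(j\beta)\bigr)^{-1}.
\end{equation}
For the first assertion, it remains to show that a uniformly random $\sigma\in\Omega$ has a bad arc with probability $o(1)$.

\emph{Two prescribed arrows.} Let $A'$ be obtained from $A$ by deleting two rows and two columns. Let $u$ and $v$ be the vectors by which its row and column sums fall short of $t$. Their entries lie in $\{0,1,2\}$, and they have the same sum $S\ge2t-4$. The matrix $A''=A'+uv^{\mathsf T}/S$ has all row and column sums $t$. Moreover $A''/t-J_{n-2}$ differs from a submatrix of $B$ by $O(n^{-2})$ in each entry. So Theorem \ref{th:mcc} applies to $A''/t$, and
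\[
\per A'\le\per A''=O\Bigl((n-2)!\,\bigl(\tfrac t{n-2}\bigr)^{n-2}\Bigr)=O(n^{-2})\,|\Omega|.
\]
Thus any two given arrows occur together with probability $O(n^{-2})$.

\emph{Bad arcs.} For $i\in I$, let $a_i$ be the number of $j\in I$ with $A_{ij}=1$. Then $\sum_ia_i=\ell(\ell-1)$. For any constant $L$, there are $O(n)$ arcs with $\ell\le L$, and each contains $O(1)$ possible pairs of arrows. So the probability that one of them is bad is $O(1/n)$.

For larger $\ell$, split $\Omega$ according to the set of $i\in I$ with $\sigma(i)\in I$, and apply Theorem \ref{th:bregman} to each part. For every $z\ge1$ this gives
\[
\Pr(I\text{ is bad})\ \le\ \frac{f(t)^n}{|\Omega|}\;z^{-\ell}\prod_{i\in I}\frac{zf(a_i)+f(t-a_i)}{f(t)}.
\]
By \eqref{eq:omega}, the first factor is at most $n^c$ for a constant $c$. Fix $L>c+3$.

If $L\le\ell\le t/100$, take $z=t/(e\ell)$. The $i$th factor of the product is at most $1+a_i/\ell$. Hence
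\[
\Pr(I\text{ is bad})\le n^c(e^2\ell/t)^\ell\le n^c(e^2L/t)^L=O(n^{-3}).
\]
If $\ell>t/100$, take $z=2$. The $i$th factor is at most $1+a_i/t+O(n^{-1}\log n)$, and $\sum_ia_i/t\le\ell/2$. Hence the probability is at most $n^{O(1)}(\sqrt e/2)^\ell$, which is exponentially small. There are fewer than $n^2$ arcs, so the first assertion follows.

If $k=o(\sqrt n)$, then $\beta^n\sim e^{-(2k-3)}$. Also $\beta\to1$, so the infinite product tends to $1$. This gives the second assertion.
\end{proof}

The theorem does not cover the range $n/2-k=o(n)$, where the matrix $A$ is sparse and Theorem \ref{th:mcc} no longer applies.

\end{document}
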